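# Singularly perturbed boundary-equilibrium bifurcations without blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelbart, Kristiansen and Wechselberger proved that a regularized boundary-node bifurcation produces an explosion of stable limit cycles. Their proof uses three successive blow-ups. We give a direct proof: the system is a single second-order equation, and straight-line barriers suffice to find the cycles by shooting. The argument also gives the exact order of the growth rate, for which only an upper bound with a loss in the exponent was known. The same equation gives a short proof of their unfolding theorem.

## 1. Results

We study the normal form of [1],

$$
\dot z=\phi(y/\epsilon)X^++\bigl(1-\phi(y/\epsilon)\bigr)X^-,\qquad
X^+=\begin{pmatrix}\mu+\tau x-\delta y+\theta_1\\ x+\theta_2\end{pmatrix},\quad
X^-=\begin{pmatrix}\tau-\gamma\\ 1\end{pmatrix}. \tag{1}
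$$

Here $z=(x,y)$ and $\delta\ne0$. The smooth functions $\theta_i(x,y,\mu)$ vanish at the origin together with their first derivatives. The function $\phi:\mathbb R\to(0,1)$ is smooth, $\phi'>0$, and

$$
1-\phi(1/u)=u^k\phi_+(u)\qquad(u>0),
$$

where $k\ge1$ is an integer, $\phi_+$ is smooth at $0$, and $\beta=\phi_+(0)>0$. Put

$$
h=\epsilon^{k/(k+1)},\qquad H(Y)=\delta Y+\gamma\beta Y^{-k},\qquad L(Y)=\tau-k\beta Y^{-k-1}.
$$

The notation $u_1\asymp u_2$ means that $u_1/u_2$ lies between two positive constants.

### The explosion

The case BN₃ is $\tau>0$, $0<4\delta<\tau^2$, $\gamma<0$. Let $0<\lambda_1<\lambda_2$ be the roots of $p(\ell)=\ell^2-\tau\ell+\delta$. For small $s>0$, let $\Gamma(s)$ be the loop formed by the segment $[-s,0]\times\{0\}$ and the backward orbit of $(-s,0)$ under $X^+|_{\mu=0}$.

**Theorem A.** *In case BN₃ there is exactly one value $m=m_*$ for which*

$$
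\frac{dV}{dY}=L(Y)+\frac{m-H(Y)}{V} \tag{2}
$$

*has a positive solution on $(0,\infty)$ that is bounded near $0$ and satisfies $V/Y\to\lambda_1$ as $Y\to\infty$.*

*There is also $s_0>0$ with the following property. Fix $s_1\in(0,s_0)$. For all small $\epsilon>0$ and all $s\in[s_1,s_0]$, system (1) has a hyperbolic attracting limit cycle $\Gamma(s,\epsilon)$ at a parameter value $\mu(s,\epsilon)$. Both depend smoothly on $(s,\epsilon)$. Uniformly in $s$, as $\epsilon\to0$,*

$$
\Gamma(s,\epsilon)\to\Gamma(s)\ \text{ in Hausdorff distance},\qquad
\mu(s,\epsilon)=m_*h+o(h),\qquad
\frac{\partial\mu}{\partial s}\asymp h^{\lambda_2/\lambda_1}.
$$

*In particular, the family extends continuously to $\epsilon=0$.*

This contains [1, Theorem 3.10]. The number $m_*$ is called $\hat\mu_{het}$ there. Indeed, with $X=V-\beta Y^{-k}$, our solution has $XY^k\to-\beta$ at $0$ and $X/Y\to\lambda_1$ at $\infty$, so it is the heteroclinic orbit that defines $\hat\mu_{het}$.

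### The unfolding

**Theorem B.** *For small $\epsilon>0$, system (1) has the following bifurcations. When $\tau>0$, put $Y_0=(k\beta/\tau)^{1/(k+1)}$.*

1. *If $\gamma/\delta>0$, there is a saddle-node bifurcation at*
$$\mu_{sn}=\tfrac{(k+1)\delta}{k}(k\beta\gamma/\delta)^{1/(k+1)}h+o(h).$$
*It is nondegenerate except at the point in item 3.*
2. *If $\tau>0$ and $\gamma<\delta/\tau$, there is a Hopf bifurcation at*
$$\mu_{ah}=(\delta+\tau\gamma/k)Y_0h+o(h).$$
*It is supercritical if $\gamma\tau<(k+2)\delta$, hence whenever $\delta>0$. It is subcritical if $\gamma\tau>(k+2)\delta$.*
3. *If $\tau>0$, these curves meet at a nondegenerate Bogdanov–Takens point*
$$\gamma_{bt}=\delta/\tau+o(1),\qquad \mu_{bt}=\tfrac{(k+1)\delta}{k}Y_0h+o(h),$$
*which is supercritical if $\delta>0$.*
4. *If $\tau,\delta>0$, a curve of saddle homoclinic orbits issues from this point into $\gamma<\gamma_{bt}$. Locally,*
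$$\mu_{hom}=\bigl[(\delta+\tau\gamma/k)Y_0+O((\gamma-\delta/\tau)^2)\bigr]h+o(h).$$
*If $\gamma<0<\delta$, there is no saddle homoclinic orbit near the origin for small $\mu$.*
5. *If $\tau,\delta>0$, the three curves are quadratically tangent at the Bogdanov–Takens point. Away from it, $0<\mu_{sn}<\mu_{ah}<\mu_{hom}$ where all three are defined.*

This is [1, Theorem 3.4], whose homoclinic curve is likewise constructed only locally. We have made three necessary corrections to the printed statement.

- The hypothesis "$\tau<0$" in item 2 is a misprint for $\tau>0$.
- The condition $\delta>0$, used in the proof there, is stated where it is needed.
- The term $o(1)$ in $\gamma_{bt}$ cannot be omitted: $\theta_1=\mu y$, $\theta_2=0$ gives $\gamma_{bt}=(\delta-\mu_{bt})/\tau$.

### Previous work and what is new

The only earlier proofs I know are those of [1]. They build on the boundary-focus analysis [2] and on work of Kristiansen and Szmolyan [3]. The explosion is obtained there by blowing up to a cylinder, a 2-sphere and a 3-sphere, and following slow and centre manifolds through the charts. A heteroclinic orbit is constructed on the last sphere, and a hyperbolic corner is passed using two partial linearizations. The resulting estimate is $\partial_s\mu=O(h^{\nu\lambda_2/\lambda_1})$ for each $\nu<1$.

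Our proof of Theorem A uses no blow-up, invariant manifold theorem or linearization theorem, and no result from [1–3]. The cycles are found directly at $\epsilon>0$ by the intermediate value theorem. One estimate of an integrating factor then gives stability, smooth dependence and the growth rate. The heteroclinic orbit comes last, as a limit of the cycles. We also obtain the endpoint $\nu=1$, a matching lower bound, and the sign of $\partial_s\mu$.

For Theorem B we use the same textbook bifurcation theorems as [1], but short hand calculations replace the blow-up chart and the computer algebra.

The scale $h$ and, in other coordinates, equation (2) are due to [1, 2]. The use of a variational integral of one sign appears in [1, 3] and goes back to rotated vector fields [4]. Comparing orbits as graphs in a phase plane is classical for travelling fronts [5].

## 2. One second-order equation

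Divide (1) by $\phi>0$. This preserves oriented orbits and gives

$$
\dot z=X^++\psi(y)X^-,\qquad \psi(y)=\frac1{\phi(y/\epsilon)}-1.
$$

The function $\psi$ is positive and decreasing. Use $w=x+\theta_2$ as a local coordinate in place of $x$, and put $v=\dot y=w+\psi$. By the chain rule, $\dot w=N(y,v,\psi,\mu)$, where $N$ is smooth near $0\in\mathbb R^4$, is independent of $\epsilon$, and satisfies

$$
N=\mu-\delta y+\tau v-\gamma\psi+\text{terms of order at least two}.
$$

Thus (1) becomes

$$
\dot y=v,\qquad \dot v=f:=\psi'(y)\,v+N(y,v,\psi(y),\mu), \tag{3}
$$

with divergence $\sigma=\psi'+N_v$.

Write $y=hY$, $v=hV$, $\mu=hm$ and $\rho=\epsilon^{1/(k+1)}$. For $y>0$,

$$
\psi=(\epsilon/y)^k\chi(\epsilon/y)=hY^{-k}\chi(\rho/Y),
$$

where $\chi$ is smooth and $\chi(0)=\beta$. Hence, on compact subsets of $\{Y>0\}$,

$$
\dot Y=V,\qquad \dot V=F:=m-H(Y)+L(Y)V+O(\rho), \tag{4}
$$

and $F$ is smooth up to $\rho=0$.

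For small fixed $r>0$, let $U=\{y<r,\ |v|<r,\ \psi<r\}$. In $U$ the ratio $y/\epsilon$ is large and positive, so

$$
\psi\asymp hY^{-k},\qquad
\kappa:=-\frac{y\psi'}{\psi}\in[k/2,2k],\qquad
|(y\psi')'|\le2k|\psi'|. \tag{5}
$$

## 3. Proof of Theorem A

Throughout, $\epsilon$ is small. Constants $c,C>0$ may depend on the data and on $s_1$, but not on $\epsilon$, $s$ or $\mu$.

### 3.1 Straight barriers

Put $g=-\gamma>0$ and $b=\tau/2$, and fix $0<a<\min\{\lambda_1,g/(4k)\}$. Then $p>0$ on $[0,a]$ and $p(b)<0$. By Hadamard's lemma,

$$
N=\tilde n\mu-\tilde\delta y+\tilde\tau v+\tilde g\psi,
$$

with smooth coefficients equal to $1,\delta,\tau,g$ at the origin. Let $\tilde p(\ell)=\ell^2-\tilde\tau\ell+\tilde\delta$. Fix $r$ so small that, in $U$ and for $|\mu|<r$,

$$
\tilde p\ge c\ \text{ on }[0,a],\quad \tilde p(b)\le-c,\quad
\tilde n,N_\mu\ge\tfrac12,\quad \tilde g,N_\psi\ge\tfrac34g,\quad N_y+aN_v-a^2<0.
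$$

Write $R=v/y$, so that $\dot y=Ry$.

**Lemma 1.** *There are $M,K>1$ such that the following hold in $U$ for $|\mu|\le Mh$.*

*(a) If $\mu=-Mh$, then $\dot v<0$ on the line $v=h$. If $\mu=Mh$, then $\dot v-b\dot y>0$ on the line $v=by-h$.*

*(b) For $0\le R\le a$, we have $\dot R\ge c$ when $y\le h/K$ and $\dot R\le-c$ when $y\ge Kh$. For $R=b$ and $y\ge Kh$, we have $\dot R>0$.*

*(c) There is a smooth function $y_*(\mu,\epsilon)\in(h/K,Kh)$ such that, on the ray $R=a$, $\dot R$ has the sign of $y_*-y$.*

*(d) For $y\le h/K$, we have $\sigma\le\psi'/2$ and $N\ge g\psi/2-C|v|$. In this range, $\dot v<0$ on the line $v=h$.*

*Proof.* On the line $v=\ell y+jh$, substitution in (3) gives

$$
\frac{\dot v-\ell\dot y}{h}
=-\tilde p(\ell)Y+\Bigl(\tilde g-\kappa\ell-\frac{j\kappa}{Y}\Bigr)\frac\psi h+\tilde nm+j(\tilde\tau-\ell). \tag{6}
$$

For $(\ell,j)=(0,1)$, the first term is negative. By (5), the second is bounded above and tends to $-\infty$ as $Y\to0$. For $(\ell,j)=(b,-1)$, the first term is positive and the second is bounded below. A large $M$ therefore gives (a).

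Fix $M$. A large $K$ gives the last claim of (d). It also gives the first two, because $-\psi'\asymp Y^{-k-1}$ and $\psi/h\asymp Y^{-k}$.

For $j=0$, formula (6) reads

$$
\dot R=-\tilde p(R)+\frac{(\tilde g-\kappa R)\psi/h+\tilde nm}{Y}.
$$

For $0\le R\le b$, the fraction tends to $0$ as $Y\to\infty$. For $0\le R\le a$, it tends to $+\infty$ as $Y\to0$, since $\tilde g-\kappa R\ge g/4$. Enlarging $K$ gives (b).

On the ray $R=a$ we have $y\dot R=f(y,ay)-a^2y$. Its derivative in $y$ is

$$
(N_y+aN_v-a^2)+N_\psi\psi'+a(y\psi')'<0,
$$

by (5). Together with (b) and the implicit function theorem, this gives (c). ∎

We call $h/K\le y\le Kh$ *the strip*. An orbit with $R\ge a$ crosses the strip in bounded time, and there

$$
|\sigma|\le C,\qquad |dv/dy|=|\psi'+N/v|\le C. \tag{7}
$$

### 3.2 Shooting

We parametrize the loops by their height $A$. The field $X^+|_{\mu=0}$ is

$$
\dot y=w,\qquad \dot w=N(y,w,0,0). \tag{8}
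$$

The solution of its linear part starting at $(1,0)$ has

$$
y=\frac{\lambda_2e^{\lambda_1t}-\lambda_1e^{\lambda_2t}}{\lambda_2-\lambda_1},
$$

which decreases for $t>0$ and has a simple zero. After scaling $(y,w)$ by $A$, system (8) is a smooth $O(A)$ perturbation of its linear part. So the forward orbit of $(A,0)$ crosses $y=0$ transversally at $x=-s(A)$, where $s$ is smooth, $s(0)=0$ and $s'(0)>0$. Let $w_A<0$ be the value of $w$ at that crossing.

Fix $A_0$ so small that $(1+b)A_0<r/2$, that $s'>0$ on $[0,A_0]$, and that these arcs lie in $|y|,|w|<r/2$. Put $s_0=s(A_0)$. We consider only those $A$ with $s(A)\in[s_1,s_0]$, so $A\asymp1$.

For $|\mu|\le Mh$, follow the orbit of (3) through the point $P:(y,v)=(A,0)$ in both directions. The bounds below also show that it stays in $U$.

**Backward half.** By Lemma 1(b), $R$ rises from $0$ to $a$ in bounded backward time, while $y\asymp1$. It then stays in $[a,b]$ until $y=Kh$. By (c), $R\ge a$ until $y=y_*$. By (7), the orbit arrives there with velocity $v_{\rm b}\asymp h$.

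**Forward half.** There are three stages.

*Landing.* As long as $\psi\le\sqrt h$, the pair $(y,w)$ solves (8) up to an error $O(\sqrt h)$. By Gronwall's inequality it follows the arc above to within $O(\sqrt h)$. That arc crosses $y=0$ transversally, whereas $\psi\le\sqrt h$ forces $y>0$. So the orbit reaches $\psi=\sqrt h$ at a bounded time $t_1$. At that time $y=o(h)$ by (5), so $w=w_A+o(1)$ and $v<0$.

*Turning.* After $t_1$, and as long as $v<0$, we have $\psi\ge\sqrt h$ and $\int_{t_1}^t|v|\,dt\le h$. Since $\dot w=N$, Lemma 1(d) gives

$$
w_A-o(1)+\tfrac g2\sqrt h\,(t-t_1)\le w(t)=-|v|-\psi<0. \tag{9}
$$

Hence the orbit stays in $U$, and $v$ vanishes at a finite time $t_2$. At that time $\psi\ge\sqrt h$ and $y=o(h)$.

*Rising.* By (b), $R$ now rises from $0$ to $a$ in bounded time, so $y$ is still $o(h)$. By (c), $R\ge a$ from then until $y=y_*$. By (d), $v<h$ while $y\le h/K$. By (7), the orbit arrives at $y_*$ with velocity $v_{\rm f}\asymp h$, at a time we call $t_*$.

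**Closing the orbit.** Put

$$
D(A,\mu,\epsilon)=v_{\rm f}-v_{\rm b}.
$$

Both halves meet $y=y_*$ only transversally, so $D$ is smooth. Now apply Lemma 1(a).

- Let $\mu=-Mh$. The forward half is below the line $v=h$ at time $t_2$, and stays below it. The backward half is above this line when $R$ first equals $a$, and stays above it. So $D<0$.
- Let $\mu=Mh$. The forward half is above the line $v=by-h$ at time $t_2$, and stays above it. The backward half starts below this line, and stays below it. So $D>0$.

Therefore $D$ has a zero in $(-Mh,Mh)$. At any zero, the two halves form a periodic orbit through $P$, of period $T$ say. We call $[0,t_2]$ its *descent* and $[t_2,T]$ its *ascent*. On the ascent, $y$ is increasing.

### 3.3 Stability and growth rate

Along such a periodic orbit, define

$$
E(t)=\exp\Bigl(-\int_{t_*}^t\sigma\,dt\Bigr),\qquad 0\le t\le T.
$$

**Lemma 2.** *On the descent, $E\le Ce^{-1/(2\sqrt h)}$. On the ascent, $E\le C$ for $y\le Kh$, and $E\asymp(h/y)^{\tau/\lambda_1}$ for $y\ge Kh$.*

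*Proof.* By (7), $E\asymp1$ on the ascent through the strip. Below the strip $\sigma<0$, so $E$ increases with time. Thus $E\le C$ on that part of the ascent too. There we also have $0\le v\le h$, so

$$
\int\sigma\,dt\le\frac1{2h}\int\psi'v\,dt
=\frac{\psi(h/K)-\psi(y(t_2))}{2h}\le C-\frac1{2\sqrt h}.
$$

This proves the stated bound for $E(t_2)$. It extends to the whole descent, because $\sigma<0$ on $[t_1,t_2]$ and $\sigma\le C$ on the bounded interval $[0,t_1]$.

On the ascent above the strip, $0\le v\le by$ and $\psi=O(h)$. The weak eigencoordinate $\xi=\lambda_2y-v$ therefore satisfies $\xi\asymp y$, and (3) gives

$$
\dot\xi=\lambda_1\xi+O(y^2+h),\qquad \sigma=\tau+O(y+h/y).
$$

Consequently

$$
\frac d{dt}\log\bigl(E\,\xi^{\tau/\lambda_1}\bigr)=O(y+h/y).
$$

The right side has bounded integral, because $dt\le dy/(ay)$ except on a final interval of bounded length. So $E\,\xi^{\tau/\lambda_1}$ stays comparable to its value at $y=Kh$, which is $\asymp h^{\tau/\lambda_1}$. ∎

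The Floquet multiplier of the cycle is $E(0)/E(T)$. By Lemma 2 it tends to $0$, so the cycle is hyperbolic and attracting.

We next differentiate $D$ at a zero. Let $(\zeta_1,\zeta_2)$ be the derivative of either half-orbit with respect to $A$ or $\mu$, and put $\omega=v\zeta_2-f\zeta_1$. The variational equation gives:

- for $A$: $\dot\omega=\sigma\omega$, with $\omega=-f(P)$ at $P$;
- for $\mu$: $\dot\omega=\sigma\omega+vN_\mu$, with $\omega=0$ at $P$.

The derivative of the velocity at a fixed height is $\omega/v$. The dependence of $y_*$ on $\mu$ contributes equally to both halves when $D=0$, and cancels. Integrating $(E\omega)^{\displaystyle\cdot}$ over each half gives

$$
v(t_*)D_A=f(P)\bigl(E(T)-E(0)\bigr),\qquad
v(t_*)D_\mu=\int_0^TE\,N_\mu\,v\,dt. \tag{10}
$$

In the last integral, the descent contributes $O(e^{-1/(2\sqrt h)})$, since $\int|v|\,dt\le C$ there. The ascent contributes $\int EN_\mu\,dy\asymp h$, by Lemma 2 and $\tau/\lambda_1>1$. Also $v(t_*)\asymp h$, and $-f(P)\asymp1$ by Lemma 1(b). Hence

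$$
D_\mu\asymp1,\qquad -D_A\asymp h^{\tau/\lambda_1-1}=h^{\lambda_2/\lambda_1}.
$$

Since $D_\mu>0$ at every zero, the zero in $[-Mh,Mh]$ is unique. By the implicit function theorem it is smooth in $(A,\epsilon)$. This defines $\mu(s,\epsilon)$ and $\Gamma(s,\epsilon)$, and

$$
\frac{\partial\mu}{\partial s}=-\frac{D_A}{s'(A)D_\mu}\asymp h^{\lambda_2/\lambda_1}.
$$

### 3.4 The limit $\epsilon\to0$

**The cycles.** We work in the coordinates $(y,w)$ and split the cycle into three parts.

The landing stage converges to the forward arc of (8) from $(A,0)$ to $(0,w_A)$.

From $t_1$ until the ascent reaches $y=Kh$, we have $y=O(h)$ and $w_A-o(1)\le w\le O(h)$. Before $t_2$ this is (9). After $t_2$ it follows from $w(t_2)\le-\psi\le w\le v$. This part runs from $w=w_A+o(1)$ to $w=O(h)$, so it converges to the segment of $\Gamma(s)$ on $y=0$.

On the remaining part, $\psi=O(h)$ and $0\le v\le by$. At backward time $t$ from $P$, we have $Ae^{-bt}\le y\le Ce^{-at}$. Gronwall's inequality gives convergence to the backward orbit of (8) on bounded time intervals, and the tails are uniformly small.

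Thus $\Gamma(s,\epsilon)\to\Gamma(s)$, uniformly in $s$.

**The parameter.** Take any sequence of these cycles with $\epsilon\to0$ and $\mu/h\to m$. Write their ascents as graphs $V_n(Y)$. By §3.2, on each compact subinterval of $(0,\infty)$ we eventually have

$$
aY\le V_n\le C\quad(Y\le K),\qquad aY\le V_n\le bY\quad(Y\ge K),
$$

with $C$ independent of the subinterval. By (4) and the Arzelà–Ascoli theorem, a subsequence converges to a solution $V$ of (2) on $(0,\infty)$ with the same bounds.

As $Y\to\infty$, the ratio $R=V/Y\in[a,b]$ satisfies

$$
Y\frac{dR}{dY}=-\frac{p(R)}R+o(1).
$$

On $[a,b]$, the function $-p(R)/R$ has the sign of $R-\lambda_1$. If $|R-\lambda_1|\ge\eta>0$ at arbitrarily large $Y$, then $R$ would be driven out of $[a,b]$. Hence $V/Y\to\lambda_1$, and $m$ has the property required of $m_*$.

It remains to show that only one value has this property. Suppose $m_1<m_2$ both do, with solutions $V_1,V_2$. Put

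$$
q=\frac{m_1-H}{V_1V_2},\qquad Q(Y)=\exp\int_1^Yq\,dY.
$$

Subtracting the two equations gives

$$
\bigl(Q(V_2-V_1)\bigr)'=\frac{(m_2-m_1)Q}{V_2}>0.
$$

Near $0$ we have $q\ge cY^{-k}$, so $Q\to0$. At infinity $Yq\to-\delta/\lambda_1^2=-\lambda_2/\lambda_1<-1$, so $YQ\to0$. The strictly increasing function $Q(V_2-V_1)$ therefore tends to $0$ at both ends, a contradiction.

So $m_*$ exists and is unique. Every limit point of the bounded quantity $\mu(s,\epsilon)/h$ equals $m_*$, which gives uniform convergence. Theorem A is proved. ∎

## 4. Proof of Theorem B

We use three textbook facts about a smooth family $\dot Y=V$, $\dot V=F(Y,V;m,\gamma)$. Each is applied at an equilibrium; see [6, §§3.4, 7.3] and [7, §8.4].

- **Fold.** If $F_Y=0$ and $F_{YY}F_m\ne0$, the curve of equilibria has a quadratic fold. This is a nondegenerate saddle-node bifurcation if also $F_V\ne0$.
- **Hopf.** If the determinant is positive and the trace crosses zero transversally, there is a Hopf bifurcation. It is supercritical or subcritical according as the first Lyapunov coefficient is negative or positive. For $F=m-H(Y)+L(Y)V$, that coefficient has the sign of $L''H'-L'H''$. This is [6, (3.4.11)] in the coordinates $(Y,-V/\sqrt{H'})$, with $H'$ evaluated at the equilibrium.
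- **Bogdanov–Takens.** Suppose $F_Y=F_V=0$, $F_{YY}F_{YV}\ne0$, and $(Y,m,\gamma)\mapsto(F,F_Y,F_V)$ is a local diffeomorphism. Then a Hopf half-curve and a homoclinic half-curve issue from the fold curve in the same direction. The three are pairwise quadratically tangent, with the Hopf curve between the other two. The point is supercritical if $F_{YY}F_{YV}<0$.

These conclusions persist, locally uniformly, under smooth perturbation. By (4), it suffices to check their hypotheses at $\rho=0$ and then put $\mu=hm$. At $\rho=0$ the equilibria are given by $V=0$ and $m=H(Y)$. Their trace is $L(Y)$ and their determinant is $H'(Y)$. Moreover,

$$
L'>0,\qquad L''=-(k+2)L'/Y,\qquad H''=\gamma L'.
$$

**Item 1.** The equation $H'=0$ gives $Y=(k\beta\gamma/\delta)^{1/(k+1)}$. There $H=(k+1)\delta Y/k$ and $H''\ne0$. The trace is $\tau-\delta/\gamma$, which vanishes only for $\gamma=\delta/\tau$.

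**Item 2.** The equation $L=0$ gives $Y=Y_0$. There

$$
H=(\delta+\tau\gamma/k)Y_0,\qquad H'=\delta-\gamma\tau>0,\qquad L'=(k+1)\tau/Y_0.
$$

The trace crosses zero with speed $L'/H'>0$ as $m$ increases, and

$$
L''H'-L'H''=\frac{L'}{Y_0}\bigl(\gamma\tau-(k+2)\delta\bigr).
$$

**Item 3.** Trace and determinant both vanish at $Y=Y_0$, $\gamma=\delta/\tau$. There $F_{YY}F_{YV}=-\gamma(L')^2$, which is nonzero, and is negative when $\delta>0$. The map $(Y,\gamma,m)\mapsto(L,H',m-H)$ has a triangular Jacobian with diagonal $L',-\tau,1$, so it is a local diffeomorphism.

**Items 4 and 5.** Let $\tau,\delta>0$. The Bogdanov–Takens theorem gives the homoclinic curve, the tangencies, and

$$
m_{hom}=m_{ah}+O((\gamma-\gamma_{bt})^2).
$$

This is the stated expansion. For $\gamma>0$, the curve of equilibria $m=H(Y)+O(\rho)$ is positive and strictly convex, and the fold is its minimum. Hence $0<m_{sn}<m_{ah}$. Since the Hopf curve lies between the other two, $m_{ah}<m_{hom}$.

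The last inequality also holds on any continuation of the homoclinic curve. At $\rho=0$, let $0<\gamma<\delta/\tau$. A saddle requires $m>m_{sn}$, so suppose $m_{sn}<m\le m_{ah}$. The equilibrium $Y_e$ with $H'(Y_e)>0$ then has $L(Y_e)\le0$. Put

$$
\alpha=L'(Y_e)/H'(Y_e)>0,\qquad W=V-\tau Y-\beta Y^{-k}.
$$

Since $\dot W=m-H$, the vector field multiplied by $e^{\alpha W}$ has divergence $e^{\alpha W}[L+\alpha(m-H)]$. The bracket is strictly concave, with maximum $L(Y_e)\le0$. Dulac's criterion excludes a homoclinic loop. Thus $m_{hom}>m_{ah}$, and this strict inequality persists for small $\rho$ on compact pieces of the curve.

Finally, let $\gamma<0<\delta$. At an equilibrium of (1) near the origin, $v=0$ and $\psi=-w$ is small. For small $\mu$, the determinant of (3) there is $-N_y-N_\psi\psi'$. This is positive, because $N_y<0$, $N_\psi>0$ and $\psi'<0$. So there is no saddle, and hence no saddle homoclinic orbit. ∎

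## References

1. S. Jelbart, K. U. Kristiansen, M. Wechselberger, *Singularly perturbed boundary-equilibrium bifurcations*, arXiv:2103.09613 (2021).
2. S. Jelbart, K. U. Kristiansen, M. Wechselberger, *Singularly perturbed boundary-focus bifurcations*, J. Differential Equations 296 (2021); arXiv:2006.06087.
3. K. U. Kristiansen, P. Szmolyan, *Relaxation oscillations in substrate-depletion oscillators close to the nonsmooth limit*, Nonlinearity 34 (2021); arXiv:1909.11746.
4. G. F. D. Duff, *Limit-cycles and rotated vector fields*, Ann. of Math. 57 (1953), 15–31.
5. P. C. Fife, J. B. McLeod, *The approach of solutions of nonlinear diffusion equations to travelling front solutions*, Arch. Rational Mech. Anal. 65 (1977), 335–361.
6. J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1983.
7. Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed., Springer, 2004.
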